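\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\fkm}{\mathfrak m}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gr}{gr}
\renewcommand{\bar}{\overline}

\title[Indecomposable integrally closed modules]{An elementary proof of the existence of indecomposable integrally closed modules of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{integral closure, indecomposable module, initial form, regular local ring}
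\subjclass[2020]{Primary 13B22; Secondary 13H05}

\begin{document}

\begin{abstract}
Hayasaka proved that many complete monomial ideals in a two-dimensional regular local ring are ideals of maximal minors of indecomposable integrally closed modules of prescribed rank. We give a short proof in which indecomposability follows from a dimension count for polynomials in one variable. It uses no multiplicities, reductions, quadratic transforms or factorization of complete ideals. It also covers non-monomial ideals and finite residue fields. As a supplement, we show that when the residue field is infinite, the sufficient condition given by the proof is necessary in every rank.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fkm)$ be a two-dimensional regular local ring with $\fkm=\langle x,y\rangle$. By the work of Zariski \cite{Za}, the non-zero complete ideals of $R$ are closed under products and factor uniquely into simple ones. Kodiyalam \cite{Ko} carried much of this theory over to torsion-free modules that are integrally closed in the sense of Rees \cite{Re}. The link between the two theories is the ideal of maximal minors
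$$I(M)=\Fitt_0(M^{**}/M).$$
Kodiyalam obtained indecomposable integrally closed modules of every rank with $I(M)$ simple, and asked whether indecomposability in rank at least two forces $I(M)$ to be simple. Hayasaka showed that it does not, first in rank two \cite{Ha1} and then in all ranks.

\begin{Theorem}[{\cite[Theorem 1.4]{Ha2}}]\label{main}
Assume that $R/\fkm$ is infinite. Consider a complete ideal
$$I=\langle x^{a_i}y^{b_i}\mid 0\le i\le r\rangle,$$
where $a_0>\dots>a_r=0$, $0=b_0<\dots<b_r$ and $a_0\le b_r$. Fix an integer $2\le e\le r$ such that $a_{r-e+2}=e-2$, and assume one of the following:
\begin{enumerate}
\item $r\ge e+1$;
\item $r=e$, $x^{r-1}y\notin I$ and $x^r\in I$.
\end{enumerate}
Then $I=I(M)$ for some finitely generated torsion-free $R$-module $M$ of rank $e$ that is integrally closed and indecomposable.
\end{Theorem}

The proof in \cite{Ha2} obtains integral closedness from quadratic transforms. For indecomposability it uses both of Zariski's theorems and the length inequality
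\begin{equation}\label{length}
\ell_R(R/I(M))-\ell_R(M^{**}/M)\ge \binom e2
\end{equation}
for integrally closed modules of rank $e$ without free summands. This inequality in turn rests on a formula of Kodiyalam and Mohan \cite{KM} for the Buchsbaum--Rim multiplicity.

The closest work to ours is that of Hayasaka and Kodiyalam \cite{HK2}, which follows their treatment of rank two in \cite{HK1}. In \cite[Section 2]{HK2} they extend the construction to all $\fkm$-primary complete ideals of order at least $e$, and show by short arguments that the module is integrally closed and has the prescribed ideal. In \cite[Section 3]{HK2} they prove an existence theorem in every rank, from which Theorem \ref{main} can be deduced. Indecomposability remains the hard part. Their proof of it uses minimal reductions, the Kodiyalam--Mohan formula, the inequality (\ref{length}), a classification of the modules attaining equality in it, and the Hoskin--Deligne formula. A later proof of the Kodiyalam--Mohan formula \cite{HK3} goes through adjoint ideals.

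Our aim is to replace all of these tools by one lemma of linear algebra. For an ideal $I\subset\fkm^e$, write
$$\ini_e(I)=(I+\fkm^{e+1})/\fkm^{e+1},$$
a vector space of binary forms of degree $e$ over $R/\fkm$. Consider the condition
\begin{equation}\label{cond}
I\subset \fkm^e,\ \text{and $\ini_e(I)$ is zero or is spanned by a power of an irreducible form.}\tag{$\star$}
\end{equation}

\begin{Theorem}\label{exist}
Let $I$ be an $\fkm$-primary complete ideal and $e\ge2$ an integer satisfying \eqref{cond}. Then $I=I(M)$ for some indecomposable integrally closed $R$-module $M$ of rank $e$.
\end{Theorem}

Here the residue field is arbitrary. Theorem \ref{main} is a special case, because $\ini_e(I)$ is zero in (1) and is spanned by the class of $x^e$ in (2).

The idea is to take for $M$ the first syzygy of $C=\fkm^{e-1}/I$. This is the module of \cite{Ha2,HK2}, and the surjection onto $C$ already occurs in the proof of \cite[Proposition 5.1]{Ha2}, where it serves to estimate a length. Our point is that a splitting of $M$ splits $C/\fkm^2C$, which depends only on $\ini_e(I)$. Under \eqref{cond}, a dimension count shows that $C/\fkm^2C$ cannot split.

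Condition \eqref{cond} also turns out to be sharp.

\begin{Theorem}\label{converse}
Assume that $R/\fkm$ is infinite. If $M$ is an indecomposable integrally closed $R$-module of rank $e\ge2$, then $I=I(M)$ satisfies \eqref{cond}.
\end{Theorem}

Theorems \ref{exist} and \ref{converse} together answer \cite[Question 6.5]{Ha2}. The ideals that occur were characterized in rank two in \cite{HK1} and in rank three in \cite{HK2}, where higher ranks are left open.

Section 2 recalls the definitions. Section 3 constructs the module, and Section 4 proves that it is indecomposable. Theorem \ref{main} is deduced in Section 5. Section 6 proves Theorem \ref{converse}, which is not needed for Theorem \ref{main}.

\begin{Notation}
We write $k=R/\fkm$, and $K$ for the quotient field of $R$. All $R$-modules other than $K$, its subrings and their scalar extensions are finitely generated. The initial forms of $x,y$ are $X,Y$, so that $\gr_{\fkm}(R)=k[X,Y]$. Elements of $R^e$ are column vectors, and $t_1,\dots,t_e$ is the standard basis.
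\end{Notation}

\section{Preliminaries}

Let $M$ be a torsion-free $R$-module of rank $e$. Its double dual $F=M^{**}$ is free, and $F/M$ has finite length. Conversely, any free module containing $M$ with quotient of finite length is canonically identified with $M^{**}$. These are standard consequences of $R$ being regular of dimension two; see \cite[Proposition 2.1]{Ko}. After choosing a basis of $F$, the ideal $I(M)$ is generated by the determinants of the $e\times e$ matrices with columns in $M$.

Let $V$ range over the discrete valuation rings with $R\subset V\subset K$, and let $MV$ be the $V$-span of $M$ in $F\otimes_RK$. The integral closure of $M$ is defined \cite{Re} by
$$\bar M=\bigcap_V MV,$$
and $M$ is integrally closed if $\bar M=M$. Since $R$ is normal, $\bigcap_VV=R$, and so $\bar M\subset F$. For ideals this is the usual integral closure \cite[Section 6.8]{HS}. Thus an ideal $I$ is complete exactly when
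\begin{equation}\label{val}
I=\bigcap_V IV.
\end{equation}
We use no other property of complete ideals.

\section{Modules associated to a complete ideal}

In this section and the next, $e\ge2$ and $I\subset\fkm^e$ is an $\fkm$-primary complete ideal.

\begin{Definition}\label{def}
Put $F=R^e$, and let $\varphi:F\to\fkm^{e-1}$ be the surjection given by the row vector
$$\varphi=(x^{e-1},\,-x^{e-2}y,\,\dots,\,(-y)^{e-1}).$$
We set $M_e(I)=\varphi^{-1}(I)$.
\end{Definition}

The kernel of $\varphi$ contains the vectors
$$g_i=yt_i+xt_{i+1}\qquad(1\le i\le e-1).$$

Up to the signs of the basis vectors, $M_e(I)$ is the module defined by a matrix in \cite[Section 2]{HK2}. Parts (2) and (3) below are proved there, and the adjugate argument for (3) is taken from that paper. We give the proofs in full.

\begin{Proposition}\label{basic}
The module $M=M_e(I)$ has the following properties.
\begin{enumerate}
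\item $M\subset\fkm F$ and $F/M\cong\fkm^{e-1}/I$. In particular, $M$ is torsion-free of rank $e$ and $M^{**}=F$.
\item $M$ is integrally closed.
\item $I(M)=I$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) The map $\varphi$ induces isomorphisms $F/\fkm F\cong\fkm^{e-1}/\fkm^e$ and $F/M\cong\fkm^{e-1}/I$. The first gives $M\subset\fkm F$, as $I\subset\fkm^e$. The second shows that $F/M$ has finite length.

(2) If $f\in\bar M\subset F$, then $\varphi(f)\in IV$ for every $V$. By (\ref{val}), $\varphi(f)\in I$, that is, $f\in M$.

(3) Expansion along the first column gives $\det(f,g_1,\dots,g_{e-1})=\varphi(f)$ for all $f\in F$. Hence $I=\varphi(M)\subset I(M)$.

Conversely, let $B$ be an $e\times e$ matrix with columns in $M$. The entries of $\varphi B$ lie in $I$, and those of the adjugate $\adj B$ lie in $\fkm^{e-1}$ by (1). The identity $(\det B)\varphi=(\varphi B)\adj B$ therefore gives
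$$(\det B)\,\fkm^{e-1}\subset I\fkm^{e-1}.$$
In each $V$ we may cancel the non-zero principal ideal $\fkm^{e-1}V$. So $\det B\in I$ by (\ref{val}).
\end{proof}

\section{Indecomposability}

Let $P_n\subset k[z]$ be the space of polynomials of degree at most $n$. The next lemma is a form of the classical fact that the blocks in the Kronecker normal form of a matrix pencil are indecomposable (see \cite[Chapter XII]{Ga}). We prove it directly.

\begin{Lemma}\label{linear}
Let $\chi\in k[z]$ have degree $e$ and be a power of an irreducible polynomial. Suppose that $P_{e-1}=W_1\oplus W_2$ with $W_1,W_2\ne0$, and put $U_i=W_i+zW_i\subset P_e$. Then $U_1\cap U_2\not\subset k\chi$.
\end{Lemma}

\begin{proof}
If $w\in W_i$ has the largest possible degree, then $zw\notin W_i$. Hence $\dim U_i\ge\dim W_i+1$. If $U_1\cap U_2\subset k\chi$, then
$$e+2\le\dim U_1+\dim U_2=\dim(U_1+U_2)+\dim(U_1\cap U_2)\le(e+1)+1.$$
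Equality must hold throughout, so $\chi\in U_i$ and $\dim U_i=\dim W_i+1$. As $\chi\notin W_i$, we get $zW_i\subset U_i=W_i+k\chi$. The linear bijection $P_{e-1}\to k[z]/\langle\chi\rangle$ thus takes $W_1$ and $W_2$ to proper ideals whose sum is the whole ring. This is impossible, since that ring is local.
\end{proof}

\begin{Theorem}\label{indec}
If \eqref{cond} holds, then $\fkm^{e-1}/I$ and $M_e(I)$ are indecomposable.
\end{Theorem}

\begin{proof}
Put $C=\fkm^{e-1}/I$. Identify each $\fkm^n/\fkm^{n+1}$ with $P_n$ by $X\mapsto z$, $Y\mapsto1$. Then
$$C/\fkm C=P_{e-1},\qquad \fkm C/\fkm^2C=P_e/\ini_e(I),$$
and $x$ and $y$ map the first space to the second by multiplication by $z$ and $1$. Since $C$ does not depend on $x,y$, we may interchange them and assume that the irreducible form in \eqref{cond}, if there is one, is not a multiple of $Y$. Then $\ini_e(I)\subset k\chi$ for some $\chi$ as in Lemma \ref{linear}; when $\ini_e(I)=0$, take $\chi=z^e$.

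Suppose that $C=C_1\oplus C_2$ with $C_1,C_2\ne0$. Then $P_{e-1}=W_1\oplus W_2$, where $W_i=C_i/\fkm C_i$ is non-zero by Nakayama's lemma. Likewise
$$P_e/\ini_e(I)=\fkm C_1/\fkm^2C_1\oplus\fkm C_2/\fkm^2C_2,$$
and the $i$th summand is the image of $U_i=W_i+zW_i$. Hence $U_1\cap U_2\subset\ini_e(I)\subset k\chi$, contrary to Lemma \ref{linear}. So $C$ is indecomposable.

Now suppose that $M_e(I)=L_1\oplus L_2$ with $L_1,L_2\ne0$. By Proposition \ref{basic}(1), we have $F=L_1^{**}\oplus L_2^{**}$ and $L_i\subset\fkm L_i^{**}$. Thus $C\cong L_1^{**}/L_1\oplus L_2^{**}/L_2$ with both summands non-zero, which we have just excluded.
\end{proof}

Proposition \ref{basic} and Theorem \ref{indec} prove Theorem \ref{exist}.

\section{Consequences}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{exist}, it suffices to check \eqref{cond}. The exponents are strictly monotone, so $a_i\ge r-i$ and $b_i\ge i$. Hence $I\subset\fkm^r$. In case (1) this gives $I\subset\fkm^{e+1}$, and $\ini_e(I)=0$.

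In case (2), suppose that $x^{e-i}y^i\in I$ for some $1\le i\le e$. Then
$$(x^{e-1}y)^i=(x^e)^{i-1}\cdot x^{e-i}y^i\in I^i,$$
so $x^{e-1}y\in\bar I=I$, against the hypothesis. Thus $x^e$ is the only monomial of degree $e$ in $I$, and $\ini_e(I)=kX^e$.
\end{proof}

The proof did not use the assumptions that $k$ is infinite, that $a_0\le b_r$, or that $a_{r-e+2}=e-2$. The last of these serves only to match our module with the explicit one of \cite{Ha2}.

\begin{Remark}
The refined statement \cite[Theorem 6.1]{Ha2} says that in Theorem \ref{main} one may take the submodule $M(I;e)\subset F$ generated by $g_1,\dots,g_{e-1}$ and
\begin{align*}
f_i&=x^{a_i-e+1}y^{b_i}\,t_1 &&(0\le i\le r-e+1),\\
h_i&=y^{b_{r-e+1+i}-i}\,t_{i+1} &&(1\le i\le e-1).
\end{align*}
This also follows, because $M(I;e)=M_e(I)$. Indeed, $a_{r-e+2}=e-2$ forces $a_{r-e+1+i}=e-1-i$ for $1\le i\le e-1$. So $\varphi$ maps the $f_i$ and $h_i$, up to sign, onto the $r+1$ given generators of $I$. It remains to see that the $g_i$ generate $\Ker\varphi$. Let $c_1t_1+\dots+c_jt_j\in\Ker\varphi$ with $c_j\ne0$. Then $j\ge2$, and dividing the relation by $x^{e-j}$ shows that $x$ divides $c_jy^{j-1}$, hence $c_j$. Subtract $(c_j/x)g_{j-1}$ and use induction on $j$.
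\end{Remark}

\begin{Example}
For $I=\fkm^{e+1}$ we obtain
$$M_e(I)=\langle g_1,\dots,g_{e-1}\rangle+\fkm^2F.$$
For every $e\ge2$, this is an indecomposable integrally closed module of rank $e$ whose ideal $\fkm^{e+1}$ is not simple.
\end{Example}

\section{The converse}

\begin{proof}[Proof of Theorem \ref{converse}]
Identify $F=M^{**}$ with $R^e$. If $M$ contained a member $f$ of a basis of $F$, then $Rf$ would be a proper direct summand of $M$. So $M\subset\fkm F$ and $I\subset\fkm^e$.

We may assume that $\ini_e(I)\ne0$. Choose an $e\times e$ matrix $B$ with columns in $M$ and $\det B\notin\fkm^{e+1}$. Condition \eqref{cond} does not depend on $x,y$, and $k$ is infinite, so we may choose $x,y$ such that $X^e$ has a non-zero coefficient in the initial form of $\det B$. Write $B=xB_1-yB_2$ with $B_1,B_2$ matrices over $R$. That coefficient is the residue of $\det B_1$, so $B_1$ is invertible. With $E$ the identity matrix, put
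$$A=B_2B_1^{-1},\qquad D=BB_1^{-1}=xE-yA.$$
Then $DF\subset M$. Let $\chi\in k[z]$ be the characteristic polynomial of $A$ on $F/\fkm F$.

\medskip
\noindent{\bf Claim 1}: $AM\subset M$.

Let $f\in M$. As $M$ is integrally closed, it suffices to show that $Af\in MV$ for every $V$. If $x/y\in V$, then $f/y\in FV$ because $f\in\fkm F$, and
$$Af=(x/y)f-D(f/y)\in MV.$$
Otherwise $y/x$ lies in the maximal ideal of $V$, so $D/x=E-(y/x)A$ is invertible over $V$. In this case $Af\in\fkm FV=xFV=D(FV)\subset MV$.

\medskip
\noindent{\bf Claim 2}: $\ini_e(I)$ is spanned by $Y^e\chi(X/Y)$.

Since $\fkm F=DF+yF$, every element of $M$ has the form $Df'+yf$ with $f,f'\in F$. Then $yf\in M$, and $xf=Df+A(yf)\in M$ by Claim 1. If $f\notin\fkm F$, write $F=Rf\oplus F'$. The inclusions $\fkm f\subset M\subset\fkm F$ give $M=\fkm f\oplus(M\cap F')$, with summands of ranks $1$ and $e-1$, a contradiction. So $f\in\fkm F$.

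This shows that $M\subset DF+\fkm^2F$. Taking determinants, we get
$$\det D\in I\subset\langle\det D\rangle+\fkm^{e+1}.$$
The initial form of $\det D$ is $Y^e\chi(X/Y)$, which proves the claim.

\medskip
\noindent{\bf Claim 3}: $\chi$ is a power of an irreducible polynomial.

Suppose not, and let $p\in R[z]$ lift one irreducible factor of $\chi$. By Claim 1, $p(A)$ acts on the module $C=F/M$ of finite length. It is neither nilpotent nor bijective, since it is neither on $C/\fkm C=F/\fkm F$. By Fitting's lemma, $C=C_1\oplus C_2$ with $C_1,C_2\ne0$.

Lift minimal generating sets of $C_1$ and $C_2$ to $F$. Since $F/\fkm F=C/\fkm C$, the lifts together form a basis. Thus $F=F_1\oplus F_2$, where $F_i\ne0$ maps onto $C_i$. Taking kernels gives $M=(M\cap F_1)\oplus(M\cap F_2)$, with both summands of positive rank. This is again a contradiction.

\medskip
Claims 2 and 3 give \eqref{cond}.
\end{proof}

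\begin{Example}
Let $k$ be infinite, and take the complete ideal
$$I=\langle x^7,x^4y,x^3y^2,x^2y^4,xy^5,y^9\rangle$$
of \cite[Example 6.6]{Ha2}, where the particular module $M(I;5)$ is seen to decompose. The space $\ini_5(I)$ has the basis $X^4Y,\ X^3Y^2$. By Theorems \ref{exist} and \ref{converse}, an indecomposable integrally closed module of rank $e\ge2$ with ideal $I$ exists if and only if $e\le4$.
\end{Example}

\end{document}
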